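# Conditional independence can force normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studený asked in 2005 whether the conditional independence (CI) structure of every regular Gaussian vector is also the CI structure of a discrete random vector. We answer this negatively with an explicit example on ten variables. We then show that a CI structure can force the normal distribution itself. Every normal law with an algebraic, positive definite correlation matrix is a marginal of a regular Gaussian vector such that any random vector with the same CI structure has coordinatewise functions with that normal law. The same method shows that CI implication is undecidable for strictly positive discrete distributions.

## 1. Introduction

The *CI structure* $[\![\eta]\!]$ of a random vector $\eta=(\eta_1,\dots,\eta_N)$ is the set of triples $(I,J\mid K)$ of pairwise disjoint index sets with $\eta_I\perp\eta_J\mid\eta_K$. The coordinates may take values in arbitrary measurable spaces. The symbol $\perp$ always denotes independence, and juxtaposition of variables denotes a tuple.

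A Gaussian vector is *regular* if its covariance matrix is positive definite. The CI structures of such vectors are the realizable gaussoids of Lněnička and Matúš [13]. Boege and Kahle [4] study gaussoids within Matúš's programme of abstracting conditional independence from the distribution. A basic question in this programme is how much of the distribution the abstraction remembers.

**Question** (Studený [15, Question 3, p. 191]). Is every regular Gaussian CI structure representable by a discrete, or even a positive binary, distribution?

### Previous results

The question is listed as open in the 2025 paper [3]. The answer is positive for undirected graphical models [7, 13]. The discrete and the regular Gaussian structures have both been classified on four variables [13, 14].

The main tools for deriving laws of discrete CI also apply to regular Gaussians. This is true of balanced linear information inequalities (Chan [5]) and of the copy construction (Boege [2]). For *singular* Gaussians, functional dependences give an easy counterexample (Lemma 7 below), but regular Gaussians have no functional dependences.

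Boege [1] showed that CI constraints can encode polynomial equations on a covariance matrix, assuming that the distribution is Gaussian. Li [11] and Kühne and Yashfe [10] proved that CI implication is undecidable for finitely-valued random variables. Their proofs use functional dependences, which strict positivity excludes. To my knowledge the strictly positive case was open.

### New results

For pairs $A=(A_1,A_2)$ and $B=(B_1,B_2)$, let $\mathrm{Alg}(X;A,B)$ denote the six statements
$$A_1\perp A_2\mid X,\qquad B_1\perp B_2\mid X,\qquad A_1\perp A_2\mid B_r,\qquad X\perp B_1B_2\mid A_r\qquad(r=1,2).$$

**Theorem 1.** Consider ten random variables forming five pairs $X,A,B,C,D$, and the seventeen statements
$$\begin{gathered}\mathrm{Alg}(X;A,B),\qquad \mathrm{Alg}(X;C,D),\qquad X_1\perp X_2,\qquad B_1\perp D_2,\\ B_1\perp D_2\mid X,\qquad X_1\perp D_1\mid B_1X_2,\qquad X_2\perp B_2\mid D_2X_1.\end{gathered}\tag{1}$$

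(a) If $X_1,X_2$ take finitely or countably many values, then (1) implies $B_1\perp X_2$.

(b) Some regular Gaussian vector in $\mathbb R^{10}$ with integer covariance matrix satisfies (1) but not $B_1\perp X_2$.

So Studený's question has a negative answer, even if zero probabilities and countable alphabets are allowed. Since CI means that a conditional mutual information vanishes, it also follows that Chan's transfer theorem fails for conditional information inequalities.

The second theorem shows that a gaussoid can remember an entire normal law.

**Theorem 2.** For a positive definite $n\times n$ correlation matrix $\Sigma$, the following are equivalent.

(i) All entries of $\Sigma$ are algebraic numbers.

(ii) There is a regular Gaussian vector $\xi=(\xi_1,\dots,\xi_N)$ with $(\xi_1,\dots,\xi_n)\sim\mathcal N(0,\Sigma)$ such that every random vector $\eta$ with $[\![\eta]\!]=[\![\xi]\!]$ admits measurable real functions $f_1,\dots,f_n$ with
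$$(f_1(\eta_1),\dots,f_n(\eta_n))\sim\mathcal N(0,\Sigma).$$

No density, moment or linearity assumption is made on $\eta$.

Call a distribution on a product of finite sets *strictly positive* if every point of the product has positive probability.

**Theorem 3.** No algorithm decides whether a given finite list of CI statements implies another CI statement in all strictly positive distributions on products of finite sets.

The alphabets are not fixed in advance. For regular Gaussians the corresponding problem is decidable [1].

All three theorems rest on Lemma 6. It shows that $\mathrm{Alg}$ forces a space of conditional expectations to be $L^2$ of a $\sigma$-algebra. CI statements about noisy observations can then impose exact independences and functional dependences on hidden $\sigma$-algebras.

## 2. From CI statements to hidden σ-algebras

All $L^2$ spaces are real, and $\sigma$-algebras are taken modulo null sets. Write $E_Y$ for conditional expectation given $Y$, an orthogonal projection on $L^2$. The tower property gives
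$$X\perp Z\mid Y\quad\Longrightarrow\quad E_XE_Z=E_XE_YE_Z.\tag{2}$$

Fix a random variable $X$, and put
$$M_Y=E_XE_YE_X,\qquad L(Y)=\overline{\operatorname{ran}}\,(E_XE_Y)=\overline{\operatorname{ran}}\,M_Y.$$
The two closed ranges agree because $M_Y=(E_XE_Y)(E_XE_Y)^*$. The bounded functions $E_Xf(Y)$, with $f$ bounded, are dense in $L(Y)$ and include the constants.

**Lemma 4.**

(a) If $X\perp Z\mid Y$, then $L(Z)\subseteq L(Y)$.

(b) Suppose that $Y\perp Z\mid X$, $L(Y)=L^2(\mathcal F)$ and $L(Z)=L^2(\mathcal G)$. Then $L(YZ)\subseteq L^2(\mathcal F\vee\mathcal G)$. Moreover, $Y\perp Z$ if and only if $\mathcal F\perp\mathcal G$.

*Proof.* Part (a) follows from (2). If $Y\perp Z\mid X$, then for bounded $f,g$,
$$E_X[f(Y)g(Z)]=E_Xf(Y)\cdot E_Xg(Z).\tag{3}$$
The products $f(Y)g(Z)$ span a dense subspace of $L^2(\sigma(Y,Z))$, which gives the inclusion in (b). Taking expectations in (3) gives
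$$\operatorname{Cov}(f(Y),g(Z))=\operatorname{Cov}(E_Xf(Y),E_Xg(Z)).$$
The equivalence follows by density. ∎

Let $\mathrm{Rect}(X;A_1,A_2;Y)$ denote the four statements
$$A_1\perp A_2\mid X,\qquad A_1\perp A_2\mid Y,\qquad X\perp Y\mid A_1,\qquad X\perp Y\mid A_2.$$

**Lemma 5.** If $\mathrm{Rect}(X;A_1,A_2;Y)$ holds, then $M_Y=M_{A_1}M_{A_2}$ and $L(Y)=L(A_1)\cap L(A_2)$.

*Proof.* Applying (2) to the four statements gives
$$E_XE_YE_X=E_XE_{A_1}E_YE_{A_2}E_X=E_XE_{A_1}E_{A_2}E_X=E_XE_{A_1}E_XE_{A_2}E_X.$$
Thus $M_Y=M_{A_1}M_{A_2}$. Taking adjoints shows that the two factors commute. Hence $L(Y)\subseteq L(A_1)\cap L(A_2)$.

Let $f\in L(A_1)\cap L(A_2)$ be orthogonal to $L(Y)$. Then $M_{A_2}f\in\ker M_{A_1}$. By commutativity, $M_{A_2}f$ also lies in $L(A_1)$, the orthogonal complement of this kernel. So $M_{A_2}f=0$. Since $f\in L(A_2)$, it follows that $f=0$. ∎

**Lemma 6.** If $\mathrm{Alg}(X;A,B)$ holds, there is a $\sigma$-algebra $\mathcal F\subseteq\sigma(X)$ with $L(B_1)=L(B_2)=L^2(\mathcal F)$.

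*Proof.* The hypothesis implies $\mathrm{Rect}(X;A_1,A_2;B_r)$ for $r=1,2$. So both $L(B_r)$ equal $L:=L(A_1)\cap L(A_2)$.

Let $\phi=E_Xf(B_1)$ and $\psi=E_Xg(B_2)$ with $f,g$ bounded. By (3) and Lemma 4(a),
$$\phi\psi\in L(B_1B_2)\subseteq L(A_1)\cap L(A_2)=L.$$
The functions $\psi$ are dense in $L$ and $\phi$ is bounded, so $\phi L\subseteq L$. Since $1\in L$, the space $L$ contains all polynomials in the functions $\phi$.

Let $\mathcal F$ be generated by the functions $\phi$. By the functional monotone class theorem, these polynomials are dense in $L^2(\mathcal F)$, so $L^2(\mathcal F)\subseteq L$. The reverse inclusion holds because the functions $\phi$ are dense in $L$. ∎

## 3. Proof of Theorem 1

The next lemma is the elementary obstruction for singular Gaussians. It fails for independent standard normal $X_1,X_2$ with $U,V=X_1\pm X_2$. The proof is a pointwise form of the usual entropy calculation, so entropies need not be finite.

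**Lemma 7.** Let $X_1,X_2$ be independent discrete variables, and let $U,V$ be independent functions of $(X_1,X_2)$. Suppose that $V$ is a function of $(U,X_2)$ and $U$ is a function of $(V,X_1)$. Then $U\perp X_2$.

*Proof.* For discrete $Y$, let $p_Y$ be its probability mass function evaluated at $Y$. Put $W=(U,V)$ and
$$\rho_1=\frac{p_Up_{X_2}}{p_{UX_2}},\qquad \rho_2=\frac{p_Vp_{X_1}}{p_{VX_1}},\qquad \rho_3=\frac{p_{WX_1}p_{WX_2}}{p_W\,p_{WX_1X_2}}.$$
Each $\mathbb E\rho_i$ is a partial sum of a probability mass function, so $\mathbb E\rho_i\le1$. The hypotheses give
$$p_{WX_2}=p_{UX_2},\qquad p_{WX_1}=p_{VX_1},\qquad p_W=p_Up_V,\qquad p_{WX_1X_2}=p_{X_1}p_{X_2}.$$
Hence $\rho_1\rho_2\rho_3=1$, and $\rho_1+\rho_2+\rho_3\ge3$ by the AM–GM inequality. Taking expectations shows that equality holds almost surely. So $\rho_1=1$ almost surely, which means $U\perp X_2$. ∎

**Proof of (a).** By Lemma 6 there are functions $U,V$ of the discrete variable $X$ with $L(B_r)=L^2(\sigma(U))$ and $L(D_r)=L^2(\sigma(V))$ for $r=1,2$. The statements $B_1\perp D_2$ and $B_1\perp D_2\mid X$ give $U\perp V$, by Lemma 4(b).

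Trivially $B_1\perp X_2\mid X$ and $L(X_2)=L^2(\sigma(X_2))$. The statement $X_1\perp D_1\mid B_1X_2$ is the same as $X\perp D_1\mid B_1X_2$. So Lemma 4 gives
$$L^2(\sigma(V))=L(D_1)\subseteq L(B_1X_2)\subseteq L^2(\sigma(U,X_2)).$$
Thus $V$ is a function of $(U,X_2)$. Likewise, the last statement in (1) makes $U$ a function of $(V,X_1)$. Lemma 7 gives $U\perp X_2$, and Lemma 4(b) gives $B_1\perp X_2$. ∎

**Proof of (b).** Let $X_1,X_2$ be independent standard normal variables. Then $U=2X_1+X_2$ and $V=-X_1+2X_2$ are independent, each with variance $5$. Set
$$A_r=U+a_r,\qquad B_r=U+b_r,\qquad C_r=V+c_r,\qquad D_r=V+d_r.$$
Here $(a_1,a_2,c_1,c_2,b_1,b_2,d_1,d_2)$ is centred Gaussian, independent of $X$, with covariance matrix
$$40\begin{pmatrix}
1&0&0&0&1&1&0&0\\
0&1&0&0&1&1&0&0\\
0&0&1&0&0&0&1&1\\
0&0&0&1&0&0&1&1\\
1&1&0&0&10&0&-5&0\\
1&1&0&0&0&10&0&5\\
0&0&1&1&-5&0&10&0\\
0&0&1&1&0&5&0&10
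\end{pmatrix}.$$
Omit the factor $40$ and take the Schur complement of the upper left identity block. Each of its rows has diagonal entry $8$ and off-diagonal entries $-2,\pm5,0$. It is strictly diagonally dominant, so the matrix is positive definite. The ten variables therefore form a regular Gaussian vector.

We check (1).

- We have $X_1\perp X_2$ by construction. Also $B_1\perp D_2$, because $\operatorname{Cov}(U,V)=\operatorname{Cov}(b_1,d_2)=0$.
- The five statements conditioned on $X$ hold because the corresponding noise covariances vanish.
- Both differences $B_s-A_r=b_s-a_r$, $s=1,2$, are uncorrelated with $X$ and $A_r$. Hence $X\perp B_1B_2\mid A_r$. The same holds for $C,D$.
- We have $\operatorname{Cov}(A_1,A_2\mid B_r)=5-45^2/405=0$. The same holds for $C,D$.
- We have $D_1=-\frac12B_1+\frac52X_2+(d_1+\frac12b_1)$, and the bracket is uncorrelated with $X$ and $B_1$. Hence $X_1\perp D_1\mid B_1X_2$.
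- We have $B_2=\frac12D_2+\frac52X_1+(b_2-\frac12d_2)$, and the bracket is uncorrelated with $X$ and $D_2$. Hence $X_2\perp B_2\mid D_2X_1$.

Finally, $\operatorname{Cov}(B_1,X_2)=1\ne0$. ∎

## 4. Simulating functional dependence

A *system* $\Phi$ on a finite index set is a list of constraints of the forms $i\perp j$ and $k\le i\vee j$. Indices may coincide. A *solution* is a family of $\sigma$-algebras on one probability space with $\mathcal F_i\perp\mathcal F_j$, respectively $\mathcal F_k\subseteq\mathcal F_i\vee\mathcal F_j$, for each constraint. Random variables $T_i$ solve $\Phi$ if the $\sigma(T_i)$ do.

We associate with $\Phi$ a list $\Phi^*$ of CI statements. Its variables are $X$, three pairs $A^i,B^i,C^i$ for each index $i$, and one variable $Z^\gamma$ for each constraint $\gamma$ of the second form. Its statements are:

- $\mathrm{Alg}(X;A^i,B^i)$ and $\mathrm{Rect}(X;B^i_1,B^i_2;C^i_r)$, for all $i$ and $r=1,2$;
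- $B^i_1\perp B^j_2\mid X$, for all $i,j$;
- $B^i_1\perp B^j_2$, for each constraint $i\perp j$;
- $\mathrm{Rect}(X;C^k_1,C^k_2;Z^\gamma)$ and $X\perp Z^\gamma\mid B^i_1B^j_2$, for each constraint $\gamma=(k\le i\vee j)$.

Each statement involves pairwise disjoint sets of variables.

**Proposition 8.** In any distribution satisfying $\Phi^*$, there is a solution $(\mathcal F_i)$ of $\Phi$ with $\mathcal F_i\subseteq\sigma(X)$ and $L(B^i_r)=L^2(\mathcal F_i)$. For all $i,j$, we have $B^i_1\perp B^j_2$ if and only if $\mathcal F_i\perp\mathcal F_j$.

*Proof.* Lemma 6 provides the $\mathcal F_i$. Lemma 4(b) gives the last assertion, and hence the independence constraints. For $\gamma=(k\le i\vee j)$, two applications of Lemma 5 followed by Lemma 4 give
$$L^2(\mathcal F_k)=L(C^k_r)=L(Z^\gamma)\subseteq L(B^i_1B^j_2)\subseteq L^2(\mathcal F_i\vee\mathcal F_j).\qquad∎$$

For the converse we prescribe small marginals and glue them. This is an analogue for distributions of the "puzzling" of gaussoids in [4].

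**Proposition 9.** Let functions $T_i$ of a random variable $X$ solve $\Phi$.

**(G)** Suppose $X$ is a centred regular Gaussian vector and the $T_i$ are linear. Then $X$ extends to a family of vectors that satisfies $\Phi^*$ and is jointly regular Gaussian.

**(D)** Suppose $X$ has a finite alphabet and full support. Then $X$ extends to a family that satisfies $\Phi^*$ and has a strictly positive distribution on a product of finite sets.

In both cases $X\perp B^i_1\mid T_i$, and $B^i_1\perp B^j_2$ holds if and only if $T_i\perp T_j$.

*Proof.* In case (G), reparametrize each $T_i$ as a standard Gaussian vector, possibly of dimension zero. In case (D), take its support as its alphabet. Let $\pi_i$ be the law of $T_i$.

For $0<t<1$, define a Markov kernel $K_t$ on the values of $T_i$ as follows.

- In (G), it sends $y$ to $ty+\sqrt{1-t^2}\,N$, with $N$ standard Gaussian.
- In (D), it keeps $y$ with probability $t$ and otherwise resamples from $\pi_i$.

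These kernels are reversible with respect to $\pi_i$, and $K_sK_t=K_{st}$. We will take $t$ small.

*Pair laws.* Give $A^i_r,B^i_r,C^i_r$ the law $\pi_i$. For $\gamma=(k\le i\vee j)$, regard $Z^\gamma$ as belonging to the index $k$, and give it the law $\pi_k$. Among the variables belonging to one index $i$, prescribe the following pair laws. An entry $\tau$ means that the second variable is obtained from the first by $K_\tau$. When the first variable is $X$, the kernel is applied to $T_i(X)$.

| pair | $\tau$ | pair | $\tau$ | pair | $\tau$ |
|---|---|---|---|---|---|
| $X,A_r$ | $t$ | $A_1,A_2$ | $t^2$ | $A_r,B_s$ | $t$ |
| $X,B_r$ | $t^2$ | $B_1,B_2$ | $t^4$ | $B_r,C_s$ | $t^2$ |
| $X,C_r$ | $t^4$ | $C_1,C_2$ | $t^8$ | $C_r,Z$ | $t^4$ |
| $X,Z$ | $t^8$ | | | | |

*Patches.* We prescribe joint laws on four kinds of sets of variables, called patches.

**(P1)** For each index, take the three-term Markov chains
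$$A_1-X-A_2,\quad A_1-B_s-A_2,\quad X-B_r-C_s,\quad B_1-C_s-B_2,$$
$$C_1-X-C_2,\quad X-C_r-Z,\quad C_1-Z-C_2,$$
in which adjacent pairs have the tabulated laws. By reversibility and $K_sK_t=K_{st}$, each outer pair also has its tabulated law.

**(P2)** Take $X$ together with all the $B^i_r$. They are conditionally independent given $X$, with the tabulated conditional laws.

**(P3)** For each index and each $r$, take a Markov chain $X-A_r-(B_1,B_2)$ that has the tabulated pair laws and agrees with (P2) on $(X,B_1,B_2)$. It is constructed as follows.

In (G), put $B_s=tA_r+N_s$. The Gaussian noise is independent of $(X,A_r)$, with $\operatorname{Cov}N_s=(1-t^2)I$ and $\operatorname{Cov}(N_1,N_2)=(t^4-t^2)I$. Then $\operatorname{Cov}(B_1,B_2)=t^4I$, as required.

In (D), the kernel $K_t$ has density $1+t\kappa(y,y')$ with respect to $\pi_i$, where $\kappa(y,y')=\delta_{yy'}/\pi_i(y)-1$. As an operator it fixes constants and multiplies mean-zero functions by $t$. So $K_t^{-1}$ exists and has norm $O(t^{-1})$. Given $A_r=a$, give $(B_1,B_2)$ the density
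$$K_t^{-1}\Big[\big(1+t^2\kappa(\cdot,b_1)\big)\big(1+t^2\kappa(\cdot,b_2)\big)\Big](a)=1+O(t)$$
with respect to $\pi_i\otimes\pi_i$. It is positive for small $t$, and its two marginals are $1+t\kappa(a,b_s)$. Applying $K_t$ recovers the conditional law in (P2).

**(P4)** For $\gamma=(k\le i\vee j)$, take a Markov chain $X-(B^i_1,B^j_2)-Z^\gamma$ that agrees with (P2) on $(X,B^i_1,B^j_2)$ and gives $(X,Z^\gamma)$ its tabulated law. To construct it, write $T_k=\varphi(T_i,T_j)$.

In (G), we may take $\varphi$ linear. Put $Z^\gamma=t^6\varphi(B^i_1,B^j_2)+N$. The independent Gaussian noise $N$ has the covariance $I-O(t^{12})$ that makes $Z^\gamma$ standard. Then $E_XZ^\gamma=t^8T_k$, as required.

In (D), extend $\varphi$ arbitrarily to the product of the two alphabets. Given $(B^i_1,B^j_2)=(b,b')$, give $Z^\gamma$ the density
$$(K_{t^2}^{-1}\otimes K_{t^2}^{-1})\big[1+t^8\kappa(\varphi(\cdot,\cdot),z)\big](b,b')=1+O(t^4)$$
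with respect to $\pi_k$. This is a positive probability density for small $t$. The resulting density given $X$ is $1+t^8\kappa(T_k,z)$, as required.

*The patches agree on overlaps.* Every patch agrees with (P2) on their common variables. So consider an overlap of two distinct patches that contains an $A$, $C$ or $Z$ variable. Each such variable lies in at most one patch of types (P2)–(P4). Hence one of the two patches has type (P1).

A patch of type (P1) contains two $A$ variables or a $C$ variable, so it is not contained in any other patch. The overlap is therefore a single variable or a tabulated pair, and the two laws agree on it.

*Gluing.* Count $X$ as one variable. As $t\to0$, the law of each patch tends to the product of its marginals.

In (G), take the covariance blocks specified by the patches and set the other blocks to zero. The resulting matrix tends to $\operatorname{diag}(\operatorname{Cov}X,I)$, so it is positive definite for small $t$.

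In (D), use the standard interaction (Hoeffding) expansion. For a subset $S$ of a patch, let $g_S$ be the density of its prescribed law with respect to the product of its marginals. Put
$$h_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}g_{S'},\qquad g=\sum_S h_S,$$
where the last sum runs over all sets contained in some patch. By consistency, $h_S$ integrates to zero in each variable of $S$. So the marginal of $g$ on a patch $P$ is $\sum_{S\subseteq P}h_S=g_P$. Also $h_\emptyset=1$, while $h_S\to0$ for $S\neq\emptyset$. Thus $g$ is a strictly positive probability density for small $t$.

*Conclusion.* By (P2), $X\perp B^i_1\mid T_i$, and $(B^i_1,B^j_2)$ is obtained from $(T_i,T_j)$ by $K_{t^2}\otimes K_{t^2}$. In (G) this multiplies the cross-covariance by $t^4$, and in (D) both kernels are invertible. Hence $B^i_1\perp B^j_2$ if and only if $T_i\perp T_j$. Every remaining statement of $\Phi^*$ holds by construction within a single patch. ∎

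## 5. Proof of Theorem 3

We reduce from the following result of Li [11, Theorem 1]; see also [10]. *It is undecidable whether a finite list of CI statements implies another for all random variables with finite support.*

We first turn such an instance into a system. We use the standard functional representation lemma; compare [12].

Given finitely-valued $U,V,W$, adjoin a finite tuple $N=(N_w)$ indexed by the support of $W$. Put $N_W=V$. For $w\ne W$, draw $N_w$ independently from the law of $V$ given $W=w$. Then
$$N\perp W,\qquad V\text{ is a function of }(N,W),\qquad N\perp U\mid VW.\tag{4}$$
For any variables satisfying (4),
$$U\perp V\mid W\iff N\perp UW.\tag{5}$$
Indeed, the left side and the third condition of (4) give $N\perp U\mid W$, and the first condition then gives $N\perp UW$. The converse needs only the second condition.

Now modify the given implication in three steps.

1. If the conclusion is $U\perp V\mid W$, introduce a new variable $N$, add (4) to the premises, and replace the conclusion by $N\perp UW$.
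2. Replace each CI premise $U\perp V\mid W$ by the conditions that $N'\perp UW$ and that $V$ is a function of $(N',W)$, where $N'$ is a new variable.
3. Give tuples their own indices. An index $k$ names the pair $(i,j)$ through $k\le i\vee j$, $i\le k\vee k$ and $j\le k\vee k$. The empty tuple is an index $o$ with $o\perp o$.

By (4) and (5), each step preserves both validity and invalidity for finitely-valued variables. We have computed a system $\Phi$ and indices $i_0,j_0$ such that the original implication is valid exactly when every finitely-valued solution of $\Phi$ has $T_{i_0}\perp T_{j_0}$.

If this holds, Proposition 8 shows that $\Phi^*$ implies $B^{i_0}_1\perp B^{j_0}_2$ in every distribution with finite support.

If it fails, take a counterexample $(T_i)$ and let $X=(T_i)_i$, with its support as its alphabet. Proposition 9(D) gives a strictly positive distribution that satisfies $\Phi^*$ and violates $B^{i_0}_1\perp B^{j_0}_2$.

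An algorithm for strictly positive distributions would therefore decide Li's problem. ∎

## 6. Proof of Theorem 2

We use two classical results.

- **Kac–Bernstein theorem** [8, 9]. If $g,g'$ are independent real random variables and $g+g'\perp g-g'$, then $g$ and $g'$ are normal.
- **Gebelein's inequality** [6]. If $(Y,Y')$ is bivariate normal with correlation $\rho$, then nonconstant square-integrable functions of $Y$ and of $Y'$ have correlation at most $|\rho|$ in absolute value.

### (ii) implies (i)

Suppose that $\Sigma_{12}$, say, is transcendental. The positive definite correlation matrices with CI structure $[\![\xi]\!]$ form a semialgebraic set defined over $\mathbb Q$, because Gaussian CI statements are vanishing conditions on minors.

By the Tarski–Seidenberg theorem, their $(1,2)$ entries form a finite union of algebraic points and intervals with algebraic endpoints. This set contains $\Sigma_{12}$, and hence a neighbourhood of it. So some Gaussian $\eta$ has $[\![\eta]\!]=[\![\xi]\!]$ and $|\operatorname{corr}(\eta_1,\eta_2)|<|\Sigma_{12}|$. Gebelein's inequality now contradicts (ii).

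### (i) implies (ii)

A *configuration* is a finite set $\mathcal W$ of finite-dimensional subspaces of the real Hilbert space $\ell^2$. Its system $\Phi_{\mathcal W}$ has index set $\mathcal W$. It contains $W\perp W'$ whenever $W$ and $W'$ are orthogonal, and $W\le W'\vee W''$ whenever $W\subseteq W'+W''$.

In a solution, write $E_W$ for conditional expectation given $\mathcal F_W$. For a vector $v$, write $\mathcal F_v$ and $E_v$ when $W=\mathbb Rv$. Let $L^2_0$ denote mean-zero functions.

Call a statement *forced* if there is a configuration $\mathcal W$ such that it holds in every solution of $\Phi_{\mathcal W}$. Taking unions of configurations shows that any consequence of finitely many forced statements is forced. When a family of identities is said to be forced, this refers to each instance separately. The configuration may depend on the instance, but never on the solution.

The following are forced.

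- $\mathcal F_{W+W'}=\mathcal F_W\vee\mathcal F_{W'}$.
- Finitely many pairwise orthogonal subspaces have mutually independent $\sigma$-algebras. To see this, include their partial sums in the configuration.
- If unit vectors satisfy $\langle u,w\rangle=\langle u,v\rangle\langle v,w\rangle$, then $\mathcal F_u\perp\mathcal F_w\mid\mathcal F_v$. Indeed, $w_0=w-\langle v,w\rangle v$ is orthogonal to $u$ and $v$. So $\mathcal F_{w_0}\perp\mathcal F_u\vee\mathcal F_v$ and $\mathcal F_w\subseteq\mathcal F_v\vee\mathcal F_{w_0}$.

For $s,t\in[0,1]$, call unit vectors $(e,a_1,a_2,b)$ an *$(s,t)$-rectangle* if
$$\langle e,a_1\rangle=\langle a_2,b\rangle=s,\qquad \langle e,a_2\rangle=\langle a_1,b\rangle=t,\qquad \langle a_1,a_2\rangle=\langle e,b\rangle=st.$$
The Gram matrix is $\begin{pmatrix}1&t\\t&1\end{pmatrix}\otimes\begin{pmatrix}1&s\\s&1\end{pmatrix}$. Thus rectangles exist in dimension four, and their vectors are linearly independent when $s,t<1$. By the third fact above and Lemma 5, the identity
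$$E_eE_bE_e=(E_eE_{a_1}E_e)(E_eE_{a_2}E_e)\tag{6}$$
is forced for each rectangle.

**Step 1: equal angles give equal operators.** *For unit vectors with $|\langle e,v\rangle|=|\langle e,w\rangle|$, the identity $E_eE_vE_e=E_eE_wE_e$ is forced.*

Change signs so that both inner products equal $t^2$, with $t\in[0,1]$. If $t=0$, both operators are the expectation. If $t=1$, then $v=w$.

Otherwise take a $(t,t)$-rectangle $(e,a_1,a_2,b)$. Write $b=b_0+\delta\nu$, where $b_0\in\operatorname{span}(e,a_1,a_2)$, the unit vector $\nu$ is orthogonal to this span, and $\delta>0$. Replacing $\nu$ by any other such unit vector gives a rectangle $(e,a_1,a_2,b')$. The distance $\|b-b'\|$ takes every value in $[0,2\delta]$.

If $\|v-w\|\le2\delta$, then $(e,v,w)$ has the same Gram matrix as some $(e,b,b')$. An orthogonal transformation therefore gives rectangles $(e,a_1',a_2',v)$ and $(e,a_1',a_2',w)$, and (6) proves the claim.

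In general, join $v$ to $w$ by finitely many steps of length at most $2\delta$ within the connected set $\{u:\|u\|=1,\ \langle e,u\rangle=t^2\}$.

**Step 2: an additive subspace.** This step uses the idea behind the tensorization of maximal correlation [16].

Fix a subspace $\Gamma\subset\ell^2$ of dimension $d=\max(n,4)$. Fix a linear isometry $v\mapsto\tilde v$ from $\Gamma$ onto a subspace orthogonal to $\Gamma$. Put $v^\pm=(v\pm\tilde v)/\sqrt2$ and $\Gamma^+=\{v^+:v\in\Gamma\}$.

Let $Q=E_\Gamma E_{\Gamma^+}E_\Gamma$, a positive operator on $L^2_0(\mathcal F_\Gamma)$. Let $\lambda=\|Q\|$, and let $H$ be the spectral subspace of $Q$ for the interval $(\lambda^2,\lambda]$.

*For each orthonormal basis $b_1,\dots,b_d$ of $\Gamma$, it is forced that $\lambda\le\frac12$, that each $E_{b_i}$ preserves $H$, and that the restrictions $P_{b_i}=E_{b_i}|_H$ satisfy*
$$P_{b_1}+\dots+P_{b_d}=I_H.\tag{7}$$

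To prove this, let $Q_i=E_{b_i}E_{b_i^+}E_{b_i}$ on $L_0^2(\mathcal F_{b_i})$. The $\sigma$-algebras $\mathcal F_{b_i^+}$ and $\mathcal F_{b_i^-}$ are independent, so $E_{b_i^+}+E_{b_i^-}\le I$ on mean-zero functions. By Step 1,
$$2Q_i=E_{b_i}(E_{b_i^+}+E_{b_i^-})E_{b_i}\le I.$$

The $\sigma$-algebras of the planes $\operatorname{span}(b_i,\tilde b_i)$ are mutually independent, and the $i$th contains $\mathcal F_{b_i}$ and $\mathcal F_{b_i^+}$. Also $\mathcal F_\Gamma=\bigvee_i\mathcal F_{b_i}$ and $\mathcal F_{\Gamma^+}=\bigvee_i\mathcal F_{b_i^+}$. Therefore
$$L^2_0(\mathcal F_\Gamma)=\bigoplus_{\emptyset\ne S\subseteq[d]}\ \bigotimes_{i\in S}L^2_0(\mathcal F_{b_i}),\qquad Q=\bigoplus_{\emptyset\ne S\subseteq[d]}\ \bigotimes_{i\in S}Q_i.$$
It follows that $\lambda=\max_i\|Q_i\|\le\frac12$. The summands with $|S|\ge2$ have norm at most $\lambda^2$, so they do not contribute to $H$. Hence $H=\bigoplus_iH_i$ with $H_i\subseteq L_0^2(\mathcal F_{b_i})$. The projection $E_{b_i}$ fixes $H_i$ and annihilates $H_j$ for $j\ne i$. This proves the claim.

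In particular, for each unit vector $v\in\Gamma$ it is forced that $P_v=E_v|_H$ is an orthogonal projection on $H$. For orthogonal $v,w$ we have $P_vP_w=0$.

If $\mathcal F_\Gamma$ and $\mathcal F_{\Gamma^+}$ are dependent, then $\lambda>0$. In that case $\lambda^2<\lambda$ and $\lambda$ lies in the spectrum of $Q$, so $H\ne0$.

**Step 3: algebraic angles are determined.** *For unit vectors $e,v\in\Gamma$ with algebraic inner product, it is forced that*
$$P_eP_vP_e=\langle e,v\rangle^2P_e.\tag{8}$$

Fix $e$. For $x\in[0,1]$, choose a unit vector $u_x\in\Gamma$ with $\langle e,u_x\rangle^2=x$. Let $m(x)=P_eP_{u_x}P_e$, a positive operator on $P_eH$. By Step 1, each identity $P_eP_vP_e=m(\langle e,v\rangle^2)$ is forced. So is each instance of
$$m(0)=0,\qquad m(1)=I,\qquad m(xy)=m(x)m(y),\qquad m(x+y)=m(x)+m(y)\quad(x+y\le1).$$

The first two identities are immediate. For the third, apply (6) to a $(\sqrt x,\sqrt y)$-rectangle in $\Gamma$ with first vector $e$. For the fourth, choose orthonormal bases of $\Gamma$ in which the squared coordinates of $e$ are
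$$(x,\ y,\ 1-x-y,\ 0,\dots)\qquad\text{and}\qquad(x+y,\ 0,\ 1-x-y,\ 0,\dots).$$
Multiply (7) by $P_e$ on both sides for each basis, and compare.

Additivity forces $m(r)=rI$ for each rational $r\in[0,1]$. Now let $x\in(0,1)$ be a root of a nonzero polynomial $q\in\mathbb Q[z]$. After scaling, write $q=q_+-q_-$, where $q_\pm$ have nonnegative rational coefficients and $q_\pm(1)\le1$. Finitely many of the identities above give
$$q_+(m(x))=m(q_+(x))=m(q_-(x))=q_-(m(x)).$$
Thus $q(m(x))=0$.

Choose rationals $0\le r<x<r'\le1$ such that $x$ is the only root of $q$ in $[r,r']$. Additivity and positivity give $rI\le m(x)\le r'I$. The self-adjoint operator $m(x)$ therefore has spectrum contained in $\{x\}$. Hence $m(x)=xI$, which proves (8).

**Step 4: normal variables.** Fix an orthonormal basis $e_1,\dots,e_d$ of $\Gamma$, and call a vector algebraic if its coordinates are. Cholesky factorization gives linearly independent algebraic unit vectors $v_1,\dots,v_n\in\Gamma$ with Gram matrix $\Sigma$. We show that the following is forced.

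$(*)$ *If $\mathcal F_\Gamma$ and $\mathcal F_{\Gamma^+}$ are dependent, there are $\mathcal F_{v_i}$-measurable variables $g_{v_i}$ with $(g_{v_1},\dots,g_{v_n})\sim\mathcal N(0,\Sigma)$.*

Let $\mathcal V$ be the finite set consisting of the $v_i$, the $e_i$, and the vectors $(e_i\pm e_j)/\sqrt2$ with $i<j$. Choose an algebraic unit vector $e\in\Gamma$ orthogonal to no member of $\mathcal V$.

By Step 2, $H\ne0$, so some $P_{e_i}$ is nonzero by (7). Then $P_{e_i}P_eP_{e_i}\ne0$ by (8), so $P_e\neq0$. Choose a unit vector $h\in P_eH$.

For $v,w\in\mathcal V$, choose an algebraic unit vector $u\in\Gamma$ orthogonal to $v$ with $w\in\operatorname{span}(u,v)$. Complete $u,v$ to an orthonormal basis of $\Gamma$. The other basis vectors are orthogonal to $w$, so (7) gives $P_w=(P_u+P_v)P_w(P_u+P_v)$. Expanding and using (8), we obtain
$$\begin{aligned}P_vP_w+P_wP_v&=P_w+P_vP_wP_v-P_uP_wP_u\\&=P_w+\langle v,w\rangle^2P_v-\langle u,w\rangle^2P_u.\end{aligned}$$
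By (8) again, $\langle h,P_zh\rangle=\langle e,z\rangle^2$ for $z=u,v,w$. Hence
$$\begin{aligned}2\langle P_vh,P_wh\rangle&=\langle e,w\rangle^2+\langle v,w\rangle^2\langle e,v\rangle^2-\langle u,w\rangle^2\langle e,u\rangle^2\\&=2\langle e,v\rangle\langle e,w\rangle\langle v,w\rangle.\end{aligned}$$
The last equality uses $\langle u,w\rangle\langle e,u\rangle=\langle e,w\rangle-\langle v,w\rangle\langle e,v\rangle$.

For $v\in\mathcal V$, put $g_v=P_vh/\langle e,v\rangle$. This variable is centred and $\mathcal F_v$-measurable, and $\mathbb E[g_vg_w]=\langle v,w\rangle$ for all $v,w\in\mathcal V$. Computing the norm of the difference gives
$$g_v=\sum_i\langle v,e_i\rangle g_{e_i}\qquad(v\in\mathcal V).\tag{9}$$

The variables $g_{e_i}$ are mutually independent. By (9), $g_{e_i}+g_{e_j}$ and $g_{e_i}-g_{e_j}$ are measurable with respect to the independent $\sigma$-algebras $\mathcal F_{e_i+e_j}$ and $\mathcal F_{e_i-e_j}$. By the Kac–Bernstein theorem, every $g_{e_i}$ is standard normal. Now (9) gives $(*)$.

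Only finitely many instances of Steps 2 and 3 were used, and they were chosen independently of the solution. So $(*)$ is forced.

**Step 5: the regular Gaussian vector.** Let $\mathcal W$ be a configuration that forces $(*)$ and contains $\Gamma$, $\Gamma^+$ and the lines $\mathbb Rv_i$. Extend $v_1,\dots,v_n$ to a basis $v_1,\dots,v_p$ of the sum of all members of $\mathcal W$.

Let $X=(\xi_1,\dots,\xi_p)$ be the centred regular Gaussian vector with covariances $\langle v_i,v_j\rangle$. The linear map $v_i\mapsto\xi_i$ is an isometry. For $W\in\mathcal W$, let $T_W$ be the image of an orthonormal basis of $W$. These variables solve $\Phi_{\mathcal W}$.

Apply Proposition 9(G), and let $\xi$ list all scalar coordinates of the resulting family, starting with those of $X$. Then $\xi$ is a regular Gaussian vector. It satisfies $\Phi_{\mathcal W}^*$ and
$$B_1^{\mathbb Rv_i}\perp\xi_{[p]\setminus\{i\}}\mid\xi_i\qquad(i\le n),\tag{10}$$
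and it violates $B_1^\Gamma\perp B_2^{\Gamma^+}$.

Let $[\![\eta]\!]=[\![\xi]\!]$, and group the coordinates of $\eta$ in the same way. Proposition 8 gives a solution of $\Phi_{\mathcal W}$ in which $\mathcal F_\Gamma$ and $\mathcal F_{\Gamma^+}$ are dependent. By (10) and Lemma 4(a),
$$L^2(\mathcal F_{v_i})=L(B_1^{\mathbb Rv_i})\subseteq L(\eta_i)=L^2(\sigma(\eta_i)).$$
So each variable $g_{v_i}$ supplied by $(*)$ is almost surely of the form $f_i(\eta_i)$. This proves (ii). ∎
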